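\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\vol{\mathrm{Vol}}
\def\PP{\mathcal{P}}
\def\SS{\mathcal{S}}
\def\DD{\mathcal{D}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}

\begin{document}

\title[Maximal volumes of links and polyhedra]{The logarithmic term in the maximal volume of hyperbolic links and polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest volume of a hyperbolic link with at most $c$ crossings is $V_8c-\frac{7\pi}{3}\log c+O(\log\log c)$. We also find the second term in the largest volume of a link with $t$ twist regions, and of a hyperbolic polyhedron with $n$ vertices or $E$ edges. The proofs use comparison with right--angled ideal polyhedra, a second--order expansion of volume in the dihedral angles, and a growth process on flat cone spheres.
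\end{abstract}

\maketitle

\section{Introduction}

The volume of a hyperbolic link is bounded above linearly in the size of any of its diagrams. D.~Thurston observed that a link with $c$ crossings has volume at most $V_8c$, and Adams lowered this to $V_8(c-5)+4V_3$ for $c\geq5$ \cite{adams}. Champanerkar, Kofman, and Purcell showed that the coefficient $V_8$ is optimal \cite{ckp1}. For a diagram with $t$ twist regions, Agol and D.~Thurston proved the bound $10V_3(t-1)$, again with optimal coefficient \cite{at}. Dasbach and Tsvietkova refined this for short twist regions \cite{dt}, and Vesnin and Egorov obtained $10V_3(t-1.4)$ for $t>8$ \cite{ve}. Sleator, Tarjan, and W.~Thurston showed that an ideal polyhedron with $n>12$ vertices has volume at most $(2n-10)V_3$, and gave a family of examples with volume $2V_3n-O(\log n)$ \cite{stt}.

In each case one may ask how far the largest volume falls below the linear term. The general upper bounds above save only an additive constant, and we know of no earlier proof that any of the three deficits is unbounded. We determine all three asymptotically. Our main result is the following theorem.

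\begin{theorem}\label{cross}
The largest volume of a hyperbolic link with at most $c$ crossings is
$$V_8\cdot c-\frac{7\pi}{3}\log c+O(\log\log c).$$
\end{theorem}

Here $V_8\approx3.66386$ and $V_3\approx1.01494$ denote the volumes of the regular ideal octahedron and tetrahedron. The same method applies to the other two problems.

\begin{theorem}\label{twist}
The supremum of the volumes of hyperbolic links having a prime, twist--reduced diagram with at most $t$ twist regions is
$$10V_3\cdot t-\frac{11\pi}{5}\log t+O(\log\log t).$$
\end{theorem}

\begin{theorem}\label{vert}
The largest volume of a finite--volume convex hyperbolic polyhedron with at most $n$ vertices is
$$2V_3\cdot n-\frac{11\pi}{10}\log n+O(\log\log n).$$
\end{theorem}

The lower bounds in these theorems hold with error $O(1)$.

Atkinson bounded the volume of a right--angled ideal polyhedron with $E$ vertices by $(E-4)V_8/2$ \cite{volpoly}, and this was improved to $(E-6)V_8/2$ for $E>24$ in \cite{abve}. Theorem~\ref{cross} and its proof give the second term here as well.

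\begin{corollary}\label{edges}
The largest volume of a right--angled ideal polyhedron with at most $E$ vertices is
$$\frac{V_8}{2}\cdot E-\frac{7\pi}{6}\log E+O(\log\log E).$$
The same formula gives the supremum of the volumes of proper generalized hyperbolic polyhedra, in the sense of \cite{belletti}, with at most $E$ edges.
\end{corollary}

Part of our argument resembles the approach of Atkinson \cite{atkinson}. He regards volume as a function of dihedral angles, governed by Schl\"afli's formula, and compares a given object with a right--angled polyhedron. His lower bounds come from cutting and applying the theorem of Agol, Storm, and W.~Thurston \cite{ast}. His upper bounds come from degenerating to the full truncation. Both comparisons have known counterparts for links, which we recall in Section~\ref{prelim}. We expand the volume to second order in the angles. The volume lost is then a quadratic energy on a sphere tiled by squares or triangles, and the curvature of the sphere forces this energy to grow logarithmically.

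For the upper bounds, we estimate the energy by adapting the ball construction of Sandier and Jerrard for Ginzburg--Landau vortices \cite{sandier,jerrard}. For the lower bounds, we read off nearly optimal angles from a conformal map. The use of a conformal map in this setting goes back to \cite{stt}. The energy is a discrete relative of the Liouville action in the theory of renormalized volume \cite{ks}, although we do not use that theory.

Section~\ref{prelim} collects the volume formulas and comparison theorems. The estimates on tiled spheres are in Section~\ref{tiled}. We prove the upper bound in Theorem~\ref{cross} in Section~\ref{uppercross}, and the other two upper bounds in Section~\ref{uppertri}. Section~\ref{lower} gives the lower bounds and Corollary~\ref{edges}. Section~\ref{summary} contains a summary and an example. Throughout, $C$ and $\epsilon$ denote positive absolute constants whose values may change from line to line.

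\section{Right--angled polyhedra and links}\label{prelim}

In this section, we recall how volume depends on angles and state the two comparison theorems.

Let $\Lambda(x)=-\int_0^x\log|2\sin s|\,ds$. An ideal tetrahedron with dihedral angles $\alpha_1,\alpha_2,\alpha_3$ has volume $\sum\Lambda(\alpha_i)$. This is a strictly concave function on the open simplex $\sum\alpha_i=\pi$. We have $V_3=3\Lambda(\pi/3)=2\Lambda(\pi/6)$ and $V_8=8\Lambda(\pi/4)$.

Let $\PP$ be a right--angled ideal polyhedron with a vertex at $\infty$ in the upper half--space model. Four faces are vertical. Any other face $F$ lies over a circle of radius $r_F$, and an edge $e$ of $F$ lies over a chord. Let $a(e,F)$ be half the central angle of this chord. An edge is \textit{inner} if neither of its faces is vertical. For non--vertical faces $F$ and $F'$,
\begin{equation}\label{kites}
\begin{gathered}
a(e,F)+a(e,F')=\pi/2\ \text{ if }e=F\cap F',\\
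a(e,F)=\pi/2\ \text{ if }e\text{ is not inner},\qquad\sum_{e\subset F}a(e,F)=\pi.
\end{gathered}
\end{equation}
Coning the faces to $\infty$ gives
$$\vol(\PP)=\sum_{e\text{ inner}}h(a(e,F)),\qquad h(a)=\Lambda(a)+\Lambda(\pi/2-a),$$
where either face of $e$ may be used. Note that $h'(a)=\log\cot a$ and $h''(a)=-2/\sin2a$.

The following lemma is a case of the variational principle of Colin de Verdi\`ere and Rivin \cite{cdv,rivin1}.

\begin{lemma}\label{variational}
If $\tilde a$ is any solution of \eqref{kites} with values in $[0,\pi/2]$, then $\vol(\PP)\geq\sum_{e\text{ inner}}h(\tilde a(e,F))$.
\end{lemma}

\begin{proof}
For the true angles, $h'(a(e,F))=\log r_F-\log r_{F'}$, which is Schl\"afli's formula in this setting. By concavity,
$$\sum h(\tilde a)-\sum h(a)\leq\sum_F\log r_F\sum_{e\subset F}\big(\tilde a(e,F)-a(e,F)\big)=0.\qedhere$$
\end{proof}

By the theorems of Andreev and Rivin \cite{rivin2}, a $4$--valent polyhedral graph is the $1$--skeleton of a right--angled ideal polyhedron if every cycle of length at most $4$ in its dual graph bounds a face. The next theorem is proved by cutting along the checkerboard surfaces and applying \cite{ast}.

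\begin{theorem}[Champanerkar--Kofman--Purcell \cite{ckp1,ckp2}]\label{ckp}
Let $\PP$ be a right--angled ideal polyhedron. The alternating link $K$ with projection graph $\PP^{(1)}$ is hyperbolic, and $\vol(K)\geq2\vol(\PP)$.
\end{theorem}

A simplicial triangulation $\Sigma$ of $S^2$ has a \textit{full truncation} $\PP(\Sigma)$. This is the right--angled ideal polyhedron with a vertex for each edge of $\Sigma$ and a face for each vertex and each triangle of $\Sigma$. The faces coming from vertices lie over the circle packing with nerve $\Sigma$.

\begin{theorem}[Agol--D.~Thurston \cite{at}, Purcell \cite{purcell}]\label{fal}
Let $t\geq2$. The supremum of the volumes of hyperbolic links having a prime, twist--reduced diagram with $t$ twist regions is the maximum of $2\vol(\PP(\Sigma))$ over simplicial triangulations $\Sigma$ of $S^2$ with $2t$ triangles.
\end{theorem}

Indeed, such a link is a Dehn filling of a fully augmented link made of two copies of some $\PP(\Sigma)$. Conversely, each $\Sigma$ arises in this way, since its dual graph has a perfect matching by Petersen's theorem. Long fillings then have volumes tending to $2\vol(\PP(\Sigma))$.

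\section{Tiled spheres}\label{tiled}

This section contains the estimates used in all three upper bounds.

\subsection{Definitions}

Let $q\in\{4,6\}$. A \textbf{$q$--sphere} $\SS$ is a $2$--sphere made by gluing $N$ tiles edge to edge. The tiles are unit squares if $q=4$ and unit equilateral triangles if $q=6$. The \textit{curvature} $\kappa_z$ at a point $z$ is $2\pi$ minus the total angle at $z$. It is a multiple of $2\pi/q$, and $\sum\kappa_z=4\pi$. A \textit{cone point} is a point with $\kappa_z\neq0$.

The \textbf{lattice graph} $\Gamma$ is the dual graph of the tiling if $q=4$ and its $1$--skeleton if $q=6$. The \textit{cell} of a vertex of $\Gamma$ is the square centered there if $q=4$, and the dual polygon if $q=6$. A \textit{corner} is a pair of consecutive edges at a vertex of $\Gamma$.

We assume that $N$ is large and set
$$m=(\log N)^2,\qquad R=\frac{\sqrt N}{m^2},\qquad\gamma_q=\pi+\frac{\pi}{2(q-1)}.$$
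Thus $\gamma_4=7\pi/6$ and $\gamma_6=11\pi/10$. A finite set $Z\subset\SS$ is \textbf{small} if it contains all cone points and the sum of the total angles at its points is at most $m$. In particular $|Z|\leq m$. Every shortest path to $Z$ is a straight segment, so the $s$--neighborhood of $Z$ has area at most $ms^2/2$ and boundary length at most $ms$.

For a Lipschitz function $U$ on $\SS$, let $D(U)=\int|\nabla U|^2$. For a vertex $x$ of $\Gamma$, let $\overline U(x)$ be the mean of $U$ over the cell of $x$.

\begin{lemma}\label{average}
Suppose that $U$ is locally constant on the $5$--neighborhood of a small set. Then
$$\sum_{xy\in\mathrm{Edges}(\Gamma)}\big(\overline U(x)-\overline U(y)\big)^2\leq\lambda_q\,D(U),\qquad\lambda_4=1,\quad\lambda_6=\sqrt3.$$
\end{lemma}

\begin{proof}
Edges within distance $2$ of the small set contribute nothing. For any other edge $e=xy$, slide the cell of $x$ along $e$. Then $\overline U(y)-\overline U(x)$ is the mean of $\partial_eU$ over the sliding cell, and we apply Jensen's inequality. In a flat chart, the cells sliding in a fixed lattice direction tile the plane at each instant. So the sum is at most $A^{-1}\int\sum_e|\partial_eU|^2$, where $A$ is the area of a regular cell and $e$ runs over the $q/2$ lattice directions. This equals $qD(U)/(4A)$, and $A$ is $1$ or $\sqrt3/2$.
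\end{proof}

\subsection{A large flat disk}

A \textbf{drawing} of $\Gamma$ away from $Z$ is a map $f$ to $\CC$, defined on the vertices at distance more than $3$ from $Z$, that sends adjacent vertices to distinct points. At each corner where it makes sense, let $\omega$ be the counterclockwise angle between the images of the two edges, minus $2\pi/q$.

\begin{lemma}\label{disk}
Suppose that $Z$ is small and that $\Gamma$ has a drawing away from $Z$ with $\sum\omega^2\leq m$. Then there is a vertex $o$ of $\SS$ such that $B(o,R)$ is an embedded Euclidean disk at distance more than $5$ from $Z$.
\end{lemma}

\begin{proof}
By the area bound, some vertex $o$ is at distance more than $s+5$ from $Z$, where $s=\epsilon\sqrt{N/m}$. Let $\exp\colon D_s\to\SS$ be the exponential map at $o$, defined on the Euclidean disk of radius $s$. It is a local isometry.

Suppose that $\exp(x)=\exp(x')$ for distinct $x,x'\in D_{s/10}$. Then $\exp\circ g=\exp$ on $D_s\cap g^{-1}D_s$, where $g$ is an orientation--preserving symmetry of the planar tiling with $g(x)=x'$. If $g$ were a rotation, its angle would be at least $\pi/3$. Its center would then lie in $D_s$, and $\exp$ would not be injective near the center. Hence $g$ is a translation. All translations arising this way are parallel, since otherwise $\exp$ would induce a local isometry from a flat torus onto $\SS$.

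Assume that $\exp$ is not injective on $D_R$, and let $v$ be a shortest such translation. Then $|v|<2R$. Choose at least $\epsilon s$ segments $[x_j,x_j+v]$ in $D_{s/20}$, with endpoints at vertices of the lattice graph, on lines at mutual distance at least $10$. Approximate each segment to within distance $2$ by a lattice path that uses only two adjacent edge directions. These paths project to disjoint simple cycles in $\Gamma$, each with at most $CR$ edges.

Suppose that $\sum|\omega|<\pi/2$, summed over the corners at the vertices of one of these cycles. Then the images of its oriented edges all point into an open half--plane. This is impossible because they sum to zero. So each cycle contributes at least $\epsilon/R$ to $\sum\omega^2$, by the Cauchy--Schwarz inequality. The total is at least $\epsilon s/R\geq\epsilon m^{3/2}>m$, a contradiction.
\end{proof}

\subsection{The test function}

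The next proposition is the source of the constants $\gamma_q$. For $\rho\colon Z\to\RR$ and $X\subset\SS$, write $\rho(X)=\sum_{z\in Z\cap X}\rho_z$.

\begin{proposition}\label{test}
Let $Z$ be small, and let $B=B(o,R)$ be an embedded Euclidean disk containing no cone point. Suppose that $\rho\colon Z\to\RR$ satisfies the following:
\begin{enumerate}
\item $\rho_z\equiv\kappa_z\pmod{2\pi}$ for all $z\in Z$.
\item $\rho(B(o,r))\leq-4\pi$ whenever $m^2\leq r\leq R/2$ and the circle of radius $r$ about $o$ is at distance more than $5$ from $Z$.
\end{enumerate}
Then there is a Lipschitz function $U$, locally constant on the $5$--neighborhood of $Z$, such that $\mathrm{Lip}(U)\,D(U)\leq C$ and
$$\frac12\sum_{z\in Z}\rho_zU(z)-\frac14D(U)\geq\gamma_q\log N-C\log\log N.$$
\end{proposition}

\begin{proof}
We will take $U=w+u$, where $w$ vanishes outside $B(o,R/2)$ and $u$ vanishes inside it.

\textit{The function $w$.} Let $J$ be the set of radii described in (2). It omits a set of measure at most $10m$ from $[m^2,R/2]$. Hence $I=\int_Jdr/r$ equals $\log R-O(\log m)$. Define
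$$w(x)=-2\int_{J\cap(d(o,x),\infty)}\frac{dr}{r}.$$
Then $|\nabla w|\leq2/m^2$ and $D(w)=8\pi I$. By (2), $\sum\rho_zw(z)\geq8\pi I$. Therefore
\begin{equation}\label{wgain}
\frac12\sum\rho_zw(z)-\frac14D(w)\geq2\pi I.
\end{equation}

\textit{The growth process.} Let $\Omega$ be the closed $5$--neighborhood of $Z$. We will enlarge the components of $\Omega$ by passing to metric neighborhoods, and we merge components as soon as they touch. For a component $X$, let $K(X)$ be the total curvature of its points. All growth takes place in the flat part of $\SS$, and $\partial X$ always consists of finitely many circular arcs meeting at reentrant corners.

We use the classical inequality for parallel curves \cite{fiala,hartman}: while $X\neq\SS$ expands by a distance $s$ without touching another component, the length of $\partial X$ increases by at most $(2\pi-K(X))s$. To see this, note that an arc of angle $\beta$ lengthens at rate $\beta$. A corner that turns through $-\beta'$ shortens the boundary at rate $2\tan(\beta'/2)\geq\beta'$. By Gauss--Bonnet, $\sum\beta-\sum\beta'=2\pi\chi(X)-K(X)$, and $\chi(X)\leq1$.

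The process has a clock $t$, which runs from $0$ to $T=\log(\epsilon_0R/m^3)$ for a small absolute constant $\epsilon_0$. At time $t$, the \textit{budget} $\ell(X)$ is $m^2e^t$ times the number of initial components contained in $X$. The rules are as follows.
\begin{itemize}
\item If some component has $K(X)\geq2\pi$, stop the clock and expand $X$ until it touches another component.
\item Otherwise, run the clock. Call $X$ \textit{active} if $0<K(X)<2\pi$. Expand each active component at speed $\ell(X)/(2\pi-K(X))$ and leave the others fixed.
\end{itemize}
Initially $\partial X$ has length at most $5m\leq\ell(X)$. Both rules preserve the inequality $\mathrm{length}(\partial X)\leq\ell(X)$, as does merging. So $\partial\Omega$ always has length at most $m^3e^T=\epsilon_0R$.

We claim that a component containing a cone point never meets $B(o,R/2)$. By the relative isoperimetric inequality in a disk, one of $B\cap\Omega$ and $B\setminus\Omega$ has area at most $C\epsilon_0^2R^2$. Area varies continuously during the process, so it is always $B\cap\Omega$. A component violating the claim would meet every circle about $o$ with radius between $R/2$ and $R$. Each such circle would meet $\partial\Omega$ or lie in $\Omega$. The radii of the first kind have measure at most $\epsilon_0R$, and those of the second kind have measure at most $C\epsilon_0^2R$. This proves the claim if $\epsilon_0$ is small.

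In particular, an expansion under the first rule cannot fill $\SS$, so it ends in a merger. There are fewer than $m$ mergers, so the process is well defined and has finitely many stages.

\textit{The function $u$.} For an active component, set $G(X)=\min\{K(X),2\pi-K(X)\}$. By (1), $|\rho(X)|\geq G(X)$. Let $\sigma(X)$ be the sign of $\rho(X)$, and define
$$u=\int_0^T\sum_{X\text{ active}}\frac{\sigma(X)G(X)}{2\pi-K(X)}\,\mathbf 1_X\,dt,\qquad\mathcal E=\int_0^T\sum_{X\text{ active}}\frac{G(X)^2}{2\pi-K(X)}\,dt.$$
In each stage, an active component contributes a Lipschitz function of the distance to its position at the start of that stage. The gradients of these functions are supported on disjoint swept regions. On the moving boundary of $X$,
$$|\nabla u|=G(X)/\ell(X)\leq\pi/m^2.$$
The function $u$ is constant on each initial component, and it vanishes on $B(o,R/2)$ by the claim. Since $\mathrm{length}(\partial X)\leq\ell(X)$, the coarea formula gives $D(u)\leq\mathcal E$. Also $\sum\rho_zu(z)\geq\mathcal E$.

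We next estimate $\mathcal E$. If $K=2\pi k/q$ with $1\leq k\leq q-1$, then
$$\frac{G^2}{2\pi-K}\geq\frac{K}{q-1}.$$
For $k\leq q/2$ this says that $k/(q-k)\geq1/(q-1)$, and for $k>q/2$ it says that $q-k\geq k/(q-1)$. While the clock runs, the inactive components have $K\leq0$, so the active ones have total curvature at least $4\pi$. Hence $4\pi T/(q-1)\leq\mathcal E\leq\pi mT$, and
\begin{equation}\label{ugain}
\frac12\sum\rho_zu(z)-\frac14D(u)\geq\frac{\mathcal E}{4}\geq\frac{\pi T}{q-1}.
\end{equation}

Both $I$ and $T$ equal $\frac12\log N-O(\log\log N)$, so adding \eqref{wgain} and \eqref{ugain} gives the stated inequality. Finally, $\mathrm{Lip}(U)\leq\pi/m^2$ and $D(U)\leq Cm\log N$.
\end{proof}

We will combine Proposition~\ref{test} with the following remark. Suppose that a function $d$ on a bounded subset of Euclidean space satisfies $d(\delta)=\frac k2|\delta|^2+O(|\delta|^3)$ and $d(\delta)\geq\epsilon|\delta|^2$. Then for every vector $y$,
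\begin{equation}\label{young}
d(\delta)\geq\langle\delta,y\rangle-\frac{|y|^2}{2k}-C|y|^3.
\end{equation}
If $|\delta|\geq|y|/\epsilon$, this follows from the second hypothesis. Otherwise it follows from the first.

\section{Upper bound in terms of crossings}\label{uppercross}

Let $K$ be a hyperbolic link with a diagram having $N$ crossings. The diagram need not be alternating. It is connected, so its projection graph is the lattice graph $\Gamma$ of a $4$--sphere $\SS$. The vertices of $\SS$ are the regions of the diagram. Set
$$\DD=V_8N-\vol(K).$$
We will show that $\DD\geq2\gamma_4\log N-C\log\log N$. We may assume that $\DD\leq100\log N$.

\subsection{Octahedra}

Choose points $p_+$ and $p_-$ above and below the diagram. The complement of $K\cup\{p_+,p_-\}$ has an ideal triangulation with one tetrahedron for each corner of the diagram \cite{weeks}. The vertices of a tetrahedron are $p_+$, $p_-$, and the two strands of the crossing. The four tetrahedra at a crossing surround the crossing arc and form D.~Thurston's octahedron. The tetrahedra at the corners of a region surround an edge from $p_+$ to $p_-$.

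A \textit{straightening} is obtained as follows. Choose a lift of each $p_\pm$ to the universal cover, send it to an arbitrary point $\xi_\pm$ of the sphere at infinity, and extend equivariantly. Send the remaining vertices to the corresponding parabolic fixed points. For every straightening, $\vol(K)$ is the sum of the signed volumes of the resulting ideal tetrahedra \cite{francaviglia}. If the tetrahedra around an edge are nondegenerate, their signed dihedral angles there sum to a multiple of $2\pi$.

In each tetrahedron, let $\theta$ be the angle at the crossing arc and at the edge $p_+p_-$. Let $\beta$ be the angle at the edge from $p_+$ to the overstrand and at the edge from $p_-$ to the understrand. Let $\gamma$ be the angle at the remaining two edges. Write $b=\beta-\pi/4$ and $g=\gamma-\pi/4$.

A crossing is \textbf{good} if its four tetrahedra are positively oriented and have $|b|,|g|<1/100$. Otherwise it is \textbf{bad}. A region is \textbf{good} if it has four sides and all its crossings are good. Let $Z$ consist of the regions that are not good, together with all crossings on those regions. For a tetrahedron $\tau$ at a good crossing, define
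$$d(\tau)=\frac{V_8}{4}+(b+g)\log\sqrt2-\vol(\tau).$$
Taylor's formula gives $d(\tau)=\frac12(b^2+g^2)+O(|b|^3+|g|^3)$ and $d(\tau)\geq\frac14(b^2+g^2)$.

\begin{lemma}\label{good}
For every straightening, the following hold:
\begin{enumerate}
\item $\sum d(\tau)\leq\DD$, where the sum is over the tetrahedra at good crossings.
\item The set $Z$ is small.
\item An edge of the diagram with both ends at good crossings is alternating.
\end{enumerate}
\end{lemma}

\begin{proof}
If some tetrahedron at a crossing is not positively oriented, the octahedron has signed volume at most $3V_3<V_8$. Otherwise $\sum\theta=2\pi$. By strict concavity the volume is then at most $V_8$, with equality only when all $b$ and $g$ vanish. By compactness, each bad crossing contributes at least $\epsilon$ to $\DD$. At a good crossing $\sum(b+g)=0$, so the contribution is $\sum d(\tau)$. This proves (1), and shows that there are at most $C\DD$ bad crossings.

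A region with at most three sides has a bad crossing, since otherwise its angles $\theta$ could not sum to a multiple of $2\pi$. Euler's formula gives $\sum(4-k)=8$, where $k$ runs over the numbers of sides of the regions. Hence the regions that are not good have at most $C\DD$ sides in total. As $\DD\leq100\log N$, this proves (2).

Suppose that an edge of the diagram passes under at both ends. The edge of the triangulation joining it to $p_+$ is surrounded by exactly four tetrahedra, each with angle $\gamma$ there. If both crossings were good, the angle sum would be close to $\pi$, which is impossible. The other case is symmetric.
\end{proof}

\subsection{Two drawings}

Use a coordinate on the sphere at infinity in which $\xi_+=\infty$. For a crossing $x$, descend from the chosen lift of $p_+$ to the overstrand at $x$. Let $f_+(x)$ be the corresponding parabolic fixed point. Define $f_-(x)$ in the same way using $p_-$ and the understrand, in a coordinate with $\xi_-=\infty$. Changing the straightening changes each of $f_+$ and $f_-$ only by a M\"obius transformation.

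Let $\phi$ be a good region. Its edges are alternating, so we may number its crossings $x_i$, $i\in\ZZ/4$, so that the edge $x_ix_{i+1}$ passes under at $x_i$. Seen from $\xi_+$, its four tetrahedra lie over four triangles with a common vertex.  The $i$th triangle has angle $\beta_i$ at $f_+(x_i)$ and angle $\gamma_i$ at $f_+(x_{i+1})$. Seen from $\xi_-$, the $i$th triangle has angle $\beta_i$ at $f_-(x_i)$ and angle $\gamma_i$ at $f_-(x_{i-1})$. So $f_\pm$ sends $\phi$ to a convex quadrilateral whose angles are $\pi/2+\omega_\pm(x_i,\phi)$, where
\begin{equation}\label{omega}
\omega_+(x_i,\phi)=b_i+g_{i-1},\qquad\omega_-(x_i,\phi)=b_i+g_{i+1}.
\end{equation}
After conjugating one coordinate if necessary, all these quadrilaterals are positively oriented. Thus $f_+$ and $f_-$ are drawings away from $Z$, and $\sum\omega_\pm^2\leq C\DD\leq m$.

Fix a sign and drop it from the notation. Each edge of a good region has a direction in $\RR/2\pi\ZZ$ given by $f$. Give every other edge an arbitrary direction, with the convention that reversing an edge adds $\pi$. Then $\omega(x,\phi)$ is defined modulo $2\pi$ at every corner. Choose real representatives, using \eqref{omega} in good regions, and set
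$$\rho_x=\sum_\phi\omega(x,\phi),\qquad\rho_\phi=-\sum_x\omega(x,\phi).$$
Then $\rho_x\equiv0$ modulo $2\pi$. For a region with $k$ sides, $\rho_\phi\equiv-k\pi/2\equiv\kappa_\phi$. Outside $Z$, the function $\rho$ is a small multiple of $2\pi$, so it vanishes. Hence $\rho$ satisfies condition (1) of Proposition~\ref{test}. We obtain condition (2) by moving the points $\xi_\pm$.

\begin{lemma}\label{pole}
There are a disk $B(o,R)$ and a straightening for which both $\rho_+$ and $\rho_-$ satisfy the hypotheses of Proposition~\ref{test}.
\end{lemma}

\begin{proof}
Start with any straightening, which we call old. Let $B(o,R)$ be the disk given by Lemma~\ref{disk}. All regions meeting it are good for the old straightening. For each sign, move $\xi_\pm$ to a generic point inside the quadrilateral that is the image of the region $o$ under the old $f_\pm$. Let $Z$ and $\rho_\pm$ refer to this new straightening.

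Fix a sign. Write $f$ for the old drawing and $\xi$ for the new point. The new drawing is $1/(f-\xi)$. At a corner with edges $xy$ and $xy'$ in counterclockwise order,
\begin{equation}\label{mobius}
\omega_{\rm new}-\omega_{\rm old}\equiv-\arg\frac{f(y')-\xi}{f(y)-\xi}\pmod{2\pi}.
\end{equation}
Suppose that a region is good for both straightenings. Then the left side is less than $1/25$ in absolute value at each of its corners. A point of the old quadrilateral sees one of its diagonals at an angle at least $\pi/2-1/50$, so $\xi$ lies outside this quadrilateral. Hence \eqref{mobius} holds as an equation of real numbers, where the argument is continued along the path $f(y),f(x),f(y')$.

Let $r$ be a radius as in condition (2). Let $\Delta$ be the union of the regions whose centers lie in $B(o,r)$. Then $\rho(B(o,r))$ is the sum of $\omega_{\rm new}$ over the corners at crossings of $\partial\Delta$ that lie outside $\Delta$. The regions containing these corners are good for both straightenings. The same sum for $\omega_{\rm old}$ is zero, because the old $\rho$ vanishes on $\Delta$.

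Now add \eqref{mobius} over these corners. At each crossing of $\partial\Delta$ the sum telescopes, leaving the two edges of $\partial\Delta$ at that crossing. Each edge of $\partial\Delta$ is therefore counted twice, and
$$\rho(B(o,r))=-4\pi\cdot\mathrm{wind}\big(f(\partial\Delta),\xi\big).$$
Since $f$ is positively oriented on every region of $\Delta$, the winding number counts the old quadrilaterals of $\Delta$ that contain $\xi$. It is at least $1$.
\end{proof}

\subsection{The estimate}

\begin{proof}[Proof of the upper bound in Theorem~\ref{cross}]
Use the straightening from Lemma~\ref{pole}, and let $U_\pm$ be the functions given by Proposition~\ref{test}. For a good region $\phi$, let $(p_i)$ and $(r_i)$ be the vectors $(\overline U_+(x_i))$ and $(\overline U_-(x_i))$ with their means subtracted. Apply \eqref{young} to the $i$th tetrahedron of $\phi$, with $y=\frac12(p_i+r_i,\,p_{i+1}+r_{i-1})$. By \eqref{omega},
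$$\sum_id(\tau_i)\geq\frac12\sum_i\big(\omega_+(x_i,\phi)p_i+\omega_-(x_i,\phi)r_i\big)-\frac Q8-C(|p|^3+|r|^3),$$
where $Q=\sum_i(p_i+r_i)^2+\sum_i(p_{i+1}+r_{i-1})^2$.

Write $p_i=p_i'+(-1)^ia$ and $r_i=r_i'+(-1)^ia'$, where $p'$ and $r'$ change sign under $i\mapsto i+2$. Then
\begin{align*}
Q&=2|p'|^2+2|r'|^2+8(a+a')^2\\
&\leq2|p'|^2+16a^2+2|r'|^2+16a'^2=\sum_i(p_{i+1}-p_i)^2+\sum_i(r_{i+1}-r_i)^2.
\end{align*}

Now sum over all good regions. Each edge lies in at most two of them, so Lemma~\ref{average} gives $\sum Q\leq2D(U_+)+2D(U_-)$. The cubic terms total at most $C\sum_\pm\mathrm{Lip}(U_\pm)D(U_\pm)\leq C$.

For the linear terms, define $\overline U(\phi)$ to be the mean of the four values $\overline U(x_i)$ if $\phi$ is good, and to be $U(\phi)$ otherwise. In the second case $\overline U(x)=\overline U(\phi)$ at every corner of $\phi$. So for each sign, the linear terms sum to
$$\frac12\sum_{\text{corners}}\omega(x,\phi)\big(\overline U(x)-\overline U(\phi)\big)=\frac12\sum_{z\in Z}\rho_zU(z).$$
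By Lemma~\ref{good} and Proposition~\ref{test},
$$\DD\geq\sum_\pm\Big(\frac12\sum_{z\in Z}\rho_{\pm,z}U_\pm(z)-\frac14D(U_\pm)\Big)-C\geq\frac{7\pi}{3}\log N-C\log\log N.$$
The resulting bound on $\vol(K)$ is increasing in $N$ for large $N$, so it applies to all links with at most $N$ crossings.
\end{proof}

\section{Upper bounds for triangulations}\label{uppertri}

In this section, we prove the upper bounds in Theorems~\ref{twist} and \ref{vert}. Both follow from the next proposition. Let $\Sigma$ be a simplicial triangulation of $S^2$ with $N$ triangles.

\begin{proposition}\label{tri}
\begin{enumerate}
\item A convex ideal polyhedron with boundary complex $\Sigma$ has volume at most $V_3N-\gamma_6\log N+C\log\log N$.
\item The full truncation $\PP(\Sigma)$ has volume at most $\frac52V_3N-\gamma_6\log N+C\log\log N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Regard $\Sigma$ as a $6$--sphere and choose a vertex $o$. We assign to each triangle three nonnegative angles $\alpha_i$ with sum $\pi$.

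In case (1), place $o$ at $\infty$ and use the angles of the projected triangles. Give each triangle containing $o$ the angle $0$ at $o$ and $\pi/2$ at its other vertices. Set $\psi=\Lambda$.

In case (2), place at $\infty$ the ideal vertex corresponding to an edge at $o$. At a vertex $v$ of a triangle, use the angle $2a(e,F_v)$. Here $F_v$ is the face of $v$, and $e$ is the edge it shares with the face of the triangle. Use $0$ if $F_v$ is vertical. Away from the vertical faces, these are the angles of the triangles formed by the centers of the circle packing. Set $\psi(\alpha)=h(\alpha/2)$.

In both cases the volume is $\sum\psi(\alpha_i)$, summed over all angles. The angle sum is $0$ at $o$, is at most $2\pi$ at each neighbor of $o$, and is $2\pi$ at all other vertices. Let $\delta_i=\alpha_i-\pi/3$. For a triangle $\tau$, put
$$d(\tau)=3\psi(\pi/3)-\sum_i\psi(\alpha_i).$$
Here $3\psi(\pi/3)$ is $V_3$ or $\frac52V_3$, and $\psi''(\pi/3)=-1/\sqrt3$ in both cases. By strict concavity,
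$$d(\tau)=\frac{|\delta|^2}{2\sqrt3}+O(|\delta|^3),\qquad d(\tau)\geq\epsilon|\delta|^2.$$
The deficit $\DD=\sum d(\tau)$ does not depend on $o$, and we may assume that $\DD\leq100\log N$.

Let $v$ be a vertex of degree $k$. Suppose that $v=o$, or that $k\geq7$, or that $k\leq5$ and $v$ is not a neighbor of $o$. Then the Cauchy--Schwarz inequality shows that $\sum\delta^2\geq\epsilon k$ at $v$. It follows that the cone points, together with $o$ and its neighbors, form a small set. The projected vertices in case (1), or the circle centers in case (2), give a drawing away from this set with $\sum\omega^2\leq C\DD\leq m$. So Lemma~\ref{disk} provides a flat disk of radius $R$.

We now take $o$ to be the center of this disk, and use the corresponding angles. The sum of the $\delta_i$ at a vertex $v$ equals $\kappa_v$, unless $v$ is $o$ or a neighbor of $o$. The sum of all the $\delta_i$ is zero, so these exceptional vertices contribute $-4\pi$ in total. Let $Z$ consist of $o$ and the cone points. Set $\rho_o=-4\pi$ and $\rho_z=\kappa_z$ otherwise, and let $U$ be given by Proposition~\ref{test}.

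For a triangle $\tau$, let $p$ be the vector of values of $\overline U$ at its vertices, with the mean subtracted. By \eqref{young} with $y=p/2$,
$$d(\tau)\geq\frac12\langle\delta,p\rangle-\frac{\sqrt3}{24}\sum_{i<j}(p_i-p_j)^2-C|p|^3.$$
Each edge lies in two triangles, and $\overline U$ is constant on $o$ and its neighbors. Summing and applying Lemma~\ref{average} gives
$$\DD\geq\frac12\sum_{z\in Z}\rho_zU(z)-\frac14D(U)-C\geq\gamma_6\log N-C\log\log N.\qedhere$$
\end{proof}

The upper bound in Theorem~\ref{twist} follows from part (2) and Theorem~\ref{fal}, with $N=2t$. For Theorem~\ref{vert}, push the vertices of the polyhedron to infinity along rays from an interior point. The resulting ideal polyhedron contains the original one. A small perturbation makes it simplicial and changes its volume by an arbitrarily small amount. Part (1) then applies with $N=2n-4$.

\section{Lower bounds}\label{lower}

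In this section, we construct polyhedra that attain the upper bounds. The proof of Proposition~\ref{test} suggests using $2q$ cone points of curvature $2\pi/q$, all far apart.

\subsection{Two families of spheres}

Tilings with these curvatures were studied by W.~Thurston \cite{shapes}. We need examples in which the number of tiles is prescribed up to a bounded error.

\begin{lemma}\label{families}
There is a $4$--sphere with $N$ tiles for each large $N\equiv6\pmod8$, and a simplicial $6$--sphere with $n$ vertices for each large odd $n$, with the following properties. Each has exactly $2q$ cone points, all of curvature $2\pi/q$. When rescaled to unit area, each family converges to the boundary of a convex Euclidean polyhedron with $2q$ vertices.
\end{lemma}

\begin{proof}
Let $q=4$, and let $a$ be the least odd integer greater than $\sqrt N$. Then $a^2-N\equiv3\pmod8$. By the three--square theorem, $a^2-N=b^2+x^2+y^2$ with $b,x,y$ odd and of size $O(N^{1/4})$. Choose the sign of $b$ so that $3b\equiv a\pmod4$. Set $p=(a+b)/2$ and $k=(a-3b)/4$.

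Take a cylinder of circumference $4p$ and height $k$. Close its ends with rectangles of sizes $(p+x)\times(p-x)$ and $(p+y)\times(p-y)$, aligned at one corner. The number of squares is
$$4pk+2p^2-x^2-y^2=a^2-b^2-x^2-y^2=N.$$
The limiting shape is a $2\times2\times1$ box.

Let $q=6$. Take a regular tetrahedron of side $k$ and cut off corners of sides $p_1,\dots,p_4$. The result has $2k^2+2-\sum p_i^2$ lattice vertices. Set $k=\lfloor\sqrt{9n/14}\rfloor$ and $M=2k^2+2-n$, so $M$ is odd and equals $4k^2/9+O(k)$. Let $s$ be the largest odd integer with $s^2<4M$.

Cauchy's lemma \cite{nathanson} states that if $s$ and $M$ are odd positive integers with $s^2<4M$ and $3M<s^2+2s+4$, then there are nonnegative integers $p_1,\dots,p_4$ with $\sum p_i=s$ and $\sum p_i^2=M$. For these integers $\sum(p_i-s/4)^2=M-s^2/4=O(k)$. So $p_i=k/3+O(\sqrt k)$, and the limiting shape is the Archimedean truncated tetrahedron.
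\end{proof}

Let $\SS$ be one of these spheres, with $N$ tiles. Choose a point $o$ at distance at least $\epsilon\sqrt N$ from the cone points. Let $f\colon\SS\to\CC\cup\{\infty\}$ be a conformal isomorphism with $f(o)=\infty$. In a flat local coordinate $w$, put $\vartheta=\arg(df/dw)$. The form $d\vartheta$ is harmonic and does not depend on the coordinate. Let $r$ denote the distance to the set consisting of $o$ and the cone points.

Near a cone point, $f$ is a univalent function of $w^{q/(q-1)}$. Near $o$, it is univalent with a simple pole. Applying the Koebe distortion theorem on disks of radius $\epsilon\sqrt N$ gives
\begin{equation}\label{theta}
d\vartheta=O(N^{-1/2})+
\begin{cases}
\frac{1}{q-1}\,d\arg w&\text{within }\epsilon\sqrt N\text{ of a cone point},\\
-2\,d\arg w&\text{within }\epsilon\sqrt N\text{ of }o,\\
0&\text{elsewhere}.
\end{cases}
\end{equation}
In particular $|\nabla\vartheta|\leq C/r$, and $|\nabla^2\vartheta|\leq C/r^2$ by harmonicity. Each cone point has angle $2\pi(q-1)/q$, so
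\begin{equation}\label{energy}
\frac14\int_{r>1}|\nabla\vartheta|^2=\frac14\Big(8\pi+\frac{4\pi}{q-1}\Big)\log\sqrt N+O(1)=\gamma_q\log N+O(1).
\end{equation}

\subsection{Right--angled polyhedra}

For $q=4$, let $\PP$ be the right--angled ideal polyhedron whose $1$--skeleton is the lattice graph of $\SS$. It exists because the tiling is polyhedral and every edge cycle of length at most $4$ bounds a tile. For $q=6$, let $\PP$ be the full truncation of $\SS$.

\begin{proposition}\label{lowerright}
If $q=4$, then $\vol(\PP)\geq\frac12V_8N-\gamma_4\log N-C$. If $q=6$, then $\vol(\PP)\geq\frac52V_3N-\gamma_6\log N-C$.
\end{proposition}

\begin{proof}
Draw $\PP^{(1)}$ in $\SS$ with straight edges. Its vertices are the centers of the squares if $q=4$, and the midpoints of the edges if $q=6$. Take $o$ to be one of these vertices, and place the corresponding vertex of $\PP$ at $\infty$.

Let $a_0(e,F)$ be half the angle that $e$ subtends at the center of $F$. This is $\pi/4$ if $q=4$. If $q=6$, it is $\pi/3$ for the face of a triangle and $\pi/6$ for the face of a vertex. For a non--vertical face $F$, orient $e$ as part of $\partial F$ and set
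$$\tilde a(e,F)=a_0(e,F)+\frac12\int_ed\vartheta.$$
The two values on an inner edge sum to $\pi/2$. The values around $F$ sum to $\pi$. Indeed, if $F$ contains a cone point, then $\sum a_0=\pi-\pi/q$ and $\int_{\partial F}d\vartheta=2\pi/q$. Otherwise $\sum a_0=\pi$ and the integral vanishes.

We check that the values on inner edges lie in $(0,\pi/2)$. Near a cone point, \eqref{theta} gives
$$|\tilde a-a_0|\leq\frac{\pi}{2(q-1)}+O(N^{-1/2}),$$
which suffices. Near $o$, first replace $d\vartheta$ by $-2\,d\arg w$. Then $\tilde a$ gives the exact half--angles of the regular orthogonal circle pattern after the inversion $w\mapsto1/w$. These lie in a compact subinterval of $(0,\pi/2)$ on inner edges and equal $\pi/2$ on the other edges. The true $d\vartheta$ changes them by $O(N^{-1/2})$. Elsewhere $\tilde a-a_0=O(N^{-1/2})$.

Reset $\tilde a$ to $\pi/2$ on the boundedly many edges that are not inner. This creates errors of size $O(N^{-1/2})$ in the sums around boundedly many faces near $o$. The errors add up to zero, since the first two conditions in \eqref{kites} determine the total of all the values. So they can be cancelled by transferring angle across boundedly many inner edges. We obtain a solution of \eqref{kites}, and Lemma~\ref{variational} applies.

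It remains to expand $h$ about $a_0$. The linear terms vanish if $q=4$, because $h'(\pi/4)=0$. If $q=6$, they cancel around the face of each triangle, with boundedly many exceptions. The bounds on the derivatives of $\vartheta$ now show that, up to $O(r^{-3})$, the contribution per tile is
$$\frac{V_8}{2}-\frac14|\nabla\vartheta|^2\quad(q=4),\qquad\frac{5V_3}{2}-\frac{\sqrt3}{16}|\nabla\vartheta|^2\quad(q=6).$$
Here we used $h''(\pi/4)=-2$ and $h''(\pi/3)=-4/\sqrt3$, and that the edges have length $1$ or $1/2$. In both cases the coefficient of $|\nabla\vartheta|^2$ is a quarter of the area of a tile. The errors $O(r^{-3})$ have bounded sum, so \eqref{energy} completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{cross} and \ref{twist}]
Given $c$, choose $N\equiv6\pmod8$ with $c-7\leq N\leq c$. Apply Theorem~\ref{ckp} and the case $q=4$ of Proposition~\ref{lowerright}. Given $t$, choose an odd $n\in\{t+1,t+2\}$, so that $N=2n-4$ is $2t-2$ or $2t$. Apply Theorem~\ref{fal} and the case $q=6$.
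\end{proof}

\begin{proof}[Proof of Corollary~\ref{edges}]
The upper bound in the first statement follows from Theorems~\ref{cross} and \ref{ckp}. The lower bound is Proposition~\ref{lowerright}. Belletti proved that the supremum of the volumes of proper generalized polyhedra with a given $1$--skeleton is the volume of its rectification \cite{belletti}. After truncation, the rectification is a right--angled ideal polyhedron with one vertex for each edge. Every right--angled ideal polyhedron arises in this way; see \cite{whitehead}. This gives the second statement.
\end{proof}

\subsection{Ideal polyhedra}

\begin{proof}[Proof of the lower bound in Theorem~\ref{vert}]
We may assume that $n$ is odd. Let $\SS$ be the $6$--sphere with $n$ vertices from Lemma~\ref{families}, and take $o$ to be a vertex. We estimate the volume of the convex hull of the points $f(v)$, where $v$ runs over the vertices of $\SS$.

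Fix a large constant $r_0$. For each tile on which $r\geq r_0$, form the Euclidean triangle spanned by the images of its vertices. Only boundedly many tiles are omitted. These triangles have disjoint interiors. To see this, suppose that two of them meet, and apply the Koebe one--quarter theorem at the larger one. It shows that the two tiles are a bounded distance apart. On a patch of bounded size, $f$ is $C^1$--close to a similarity when $r_0$ is large, so the interiors do not overlap.

The ideal tetrahedra over these triangles, with apex $f(o)=\infty$, therefore have disjoint interiors and lie in the hull. Under $f$, an edge is rotated by the value of $\vartheta$ at its midpoint, up to $O(r^{-2})$. Hence the angles of each triangle satisfy
$$\sum_i(\alpha_i-\pi/3)^2=\frac38|\nabla\vartheta|^2+O(r^{-3}).$$
The corresponding tetrahedron has volume $V_3-\frac{\sqrt3}{16}|\nabla\vartheta|^2+O(r^{-3})$. Summing over the tiles and using \eqref{energy} gives a total of at least $2V_3n-\gamma_6\log n-C$.
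\end{proof}

\section{Summary and an example}\label{summary}

Each logarithmic coefficient is built from $\gamma_q=\pi+\frac{\pi}{2(q-1)}$. The term $\pi$ is the cost of the point that is sent to infinity. The other term is the least possible cost of curvature $4\pi$ divided into multiples of $2\pi/q$. A polyhedron pays $\gamma_q$ once. A link pays it twice, once on each side of the projection sphere.

Two refinements are not proved here. We do not know whether the error $O(\log\log c)$ in the upper bound can be replaced by $O(1)$. Also, the upper bounds hold for knots, but we have not controlled the number of components of the links used for the lower bounds.

\subsection{An example}

Let $c=10006$. In the notation of Lemma~\ref{families}, $a=101$ and $a^2-c=195=(-1)^2+5^2+13^2$. This gives $p=50$ and $k=26$. The sphere is a cylinder of circumference $200$ and height $26$, closed by a $55\times45$ rectangle and a $63\times37$ rectangle. It has $5200+2475+2331=10006$ squares. The corresponding alternating diagram has eight triangular regions, and all of its other regions are quadrilaterals.

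For comparison with Theorem~\ref{vert}, the regular ideal tetrahedron, octahedron, and icosahedron have volumes approximately $1.015$, $3.664$, and $13.530$. These fall below $2V_3n-\frac{11\pi}{10}\log n$ by approximately $2.31$, $2.32$, and $2.24$.

\end{document}
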